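\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\del}{\partial}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title[Thresholds for Strong Unique Continuation]
{Sharp Thresholds for Strong Unique Continuation at a Singular Point of the Leading Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study strong unique continuation at the origin for $\dv(A\nabla u)=0$ when $\nabla A$ may be as large as $|x|^{-1}$. We give a criterion that weighs the radial variation of $A$ against the smaller of two quantities: the modulus of continuity of $A$ at the origin, and its square-Dini integral. Examples in every even dimension $n\geq4$ show that the constant in the criterion is optimal. In particular, strong unique continuation can fail when $|x|\,|\nabla A|\leq\kappa/\log(1/|x|)$, for any $\kappa>2$, so the smallness assumption on the leading coefficients in the theorem of Koch and Tataru cannot be removed.
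\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}

Let $B_R$ be the ball of radius $R<1$ about the origin in $\RR^n$, $n\geq3$, and let $u\in H^1_{loc}(B_R)$ be a weak solution of
\begin{equation}\label{eq:main}
\dv(A(x)\nabla u)=0\quad\hbox{in }B_R.
\end{equation}
The matrix $A$ is real, symmetric, bounded and uniformly elliptic, and it is locally Lipschitz in $B_R\backslash\{0\}$. We call $u$ {\it flat} if $\int_{B_r}u^2\,dx=O(r^M)$ as $r\to0$ for every $M$. We say that {\it strong unique continuation holds} if the only flat solution is $u\equiv0$.

Strong unique continuation holds when $A$ is Lipschitz in the whole ball (cf.\ \cite{AKS}, \cite{GL}). The examples of Pli\'s \cite{P}, Miller \cite{Mi} and Mandache \cite{Ma}, in which the coefficients lose their regularity along a hypersurface, show that H\"older continuity is not enough; in the plane, no regularity is needed \cite{Al}. At the origin itself the Lipschitz condition can be relaxed. H\"ormander \cite{H} allowed $|x|\,|\nabla A|\leq C|x|^\de$ with $\de>0$. Koch and Tataru \cite{KT} only require that the suprema of $|x|\,|\nabla A|$ over dyadic annuli form a sequence of sufficiently small norm in weak $\ell^1$. The model case of their condition is
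\begin{equation}\label{eq:KT}
|x|\,|\nabla A(x)|\leq\frac{\kappa}{\log(1/|x|)}
\end{equation}
with $\kappa$ small. Here $|\cdot|$ is the operator norm on matrices, and $|\nabla A|=\sup_{|e|=1}|\del_eA|$.

These results leave two questions, to which we know of no answer in the literature. Must $\kappa$ be small in (\ref{eq:KT})? And what remains true at the scale-invariant endpoint $|x|\,|\nabla A|\leq\kappa$ of H\"ormander's condition? In this paper we answer both by means of a single criterion.

Our first hypothesis is that, with $r=|x|$,
\begin{equation}\label{eq:om}
|A(x)-I|\leq\om(r),
\end{equation}
where $\om$ is positive and nondecreasing and $\om(r)\to0$ as $r\to0$. To state the other two, let
\[
\theta=x/r,\qquad \mu=A\theta\cdot\theta,\qquad X=Ax/\mu.
\]
We assume that almost everywhere
\begin{subequations}\label{eq:hyp}
\begin{equation}\label{eq:eta}
-(X\cdot\nabla)A\leq\eta(r)\,A
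\end{equation}
in the sense of quadratic forms, and
\begin{equation}\label{eq:eps}
|\nabla(A(x)x-x)|\leq\e(r).
\end{equation}
\end{subequations}
The functions $\eta$ and $\e$ are nonnegative, bounded, nondecreasing and locally Lipschitz on $(0,R)$. Finally, we define
\begin{equation}\label{def:sigma}
\si(r)=\min\left\{\om(r),\ \int_0^r\om^2(\rho)\,\frac{d\rho}{\rho}\right\},
\end{equation}
where the integral is allowed to be infinite.

\begin{theorem}\label{th:1}
There is a constant $c_0=c_0(n)$ with the following property. Suppose that $A$ satisfies (\ref{eq:om}) and (\ref{eq:hyp}), that $\e(r)\to0$ as $r\to0$, and that
\begin{equation}\label{eq:crit}
\liminf_{r\to0}\ \si(r)\,\exp\left(\int_r^R\Bigl(\frac{\eta(\rho)}2+c_0\,\e(\rho)\Bigr)\frac{d\rho}{\rho}\right)=0.
\end{equation}
Then strong unique continuation holds. The assumption $\e(r)\to0$ may be dropped if $\eta/2$ is replaced by $\eta$ in (\ref{eq:crit}).
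\end{theorem}

\begin{remark}
The function $\e$ measures the departure of $A$ from the normal form $A(x)x=x$. In normal form we may take $\e=0$, and (\ref{eq:eta}) reads $-r\del_rA\leq\eta A$. Thus only the radial derivative of $A$ is restricted, and only from one side.
\end{remark}

The factor $1/2$ in (\ref{eq:crit}) cannot be lowered:

\begin{theorem}\label{th:2}
Let $n\geq4$ be even. Let $\om$ and $\eta$ be smooth, positive, bounded and nondecreasing on $(0,R)$, with $\om(r)\to0$ as $r\to0$ and
\begin{equation}\label{eq:reg}
\frac{r\om'(r)}{\om(r)}+\frac{r\eta'(r)}{\eta(r)}\leq C\,\eta(r).
\end{equation}
Suppose that for some $\beta\in(0,1/2)$
\begin{equation}\label{eq:anticrit}
\liminf_{r\to0}\ \min\left\{\om(r),\frac{\om^2(r)}{\eta(r)}\right\}\exp\left(\beta\int_r^R\eta(\rho)\,\frac{d\rho}{\rho}\right)>0.
\end{equation}
Then on some ball about the origin there is a matrix $A$, smooth for $x\neq0$, for which strong unique continuation fails, and which satisfies (\ref{eq:om}) and (\ref{eq:hyp}) with
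\begin{equation}\label{eq:epsDini}
\int_0\e(\rho)\,\frac{d\rho}{\rho}<\infty.
\end{equation}
Moreover, $(X\cdot\nabla)A\leq\eta A$ and $|x|\,|\nabla A|\leq\eta+C\om$.
\end{theorem}

Let us call a pair $(\om,\eta)$ {\it admissible} if strong unique continuation holds for every $A$ that satisfies (\ref{eq:om}) and (\ref{eq:hyp}) near the origin, with some $\e$ obeying (\ref{eq:epsDini}). On the logarithmic scale and on the power scale, the two theorems locate the threshold of admissibility.

\begin{corollary}\label{cor:1}
Let $\om(r)=C(\log\frac1r)^{-\alpha}$ and $\eta(r)=\kappa/\log\frac1r$, where $C,\alpha,\kappa>0$. The pair $(\om,\eta)$ is admissible if
\[
\kappa<2\max\{\alpha,\,2\alpha-1\}.
\]
If $n$ is even and $\kappa>2\max\{\alpha,2\alpha-1\}$, it is not admissible.
\end{corollary}

\begin{corollary}\label{cor:2}
Let $\om(r)=Cr^\gamma$ and $\eta(r)\equiv\kappa$, where $C,\gamma,\kappa>0$. The pair $(\om,\eta)$ is admissible if $\kappa<4\gamma$. If $n$ is even and $\kappa>4\gamma$, it is not admissible.
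\end{corollary}

\noindent
The change of slope at $\alpha=1$ in Corollary \ref{cor:1} shows that both terms in (\ref{def:sigma}) are needed. Next we give two consequences stated in terms of the full gradient of $A$, with no reference to normal form.

\begin{corollary}\label{cor:3}
Let $n\geq4$ be even and $\kappa>2$. There is a continuous matrix $A$ near the origin, smooth for $x\neq0$, that satisfies (\ref{eq:KT}) and for which strong unique continuation fails.
\end{corollary}

\begin{corollary}\label{cor:4}
There is a constant $c=c(n)$ such that strong unique continuation holds whenever $|x|\,|\nabla A|\leq\kappa$ and $|A(x)-I|=O(|x|^\gamma)$ with $\gamma>c\,\kappa$.
\end{corollary}

\begin{remark}
Corollary \ref{cor:4} allows $\kappa$ to be large, and it does not require $|x|\,|\nabla A|$ to tend to zero, so it lies outside the range of \cite{H} and \cite{KT}. By Corollary \ref{cor:3}, the bound $|x|\,|\nabla A|\leq\kappa$ alone is insufficient, however small $\kappa$ is. First-order terms behave differently: for $|\Delta u|\leq\kappa|x|^{-1}|\nabla u|$, a small $\kappa$ does suffice \cite{R}.
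\end{remark}

\begin{remark}
We do not decide the cases of equality in Corollaries \ref{cor:1} and \ref{cor:2}, nor do we find the best constant in (\ref{eq:KT}) or in Corollary \ref{cor:4} for matrices that are far from normal form. Our examples use the Hopf vector field on $S^{n-1}$, so they give no information when $n$ is odd.
\end{remark}

\smallskip
Let us outline the proofs. Theorem \ref{th:1} results from two opposing bounds on the rate at which $u$ decays across the scale $r$. In Section 1 we write (\ref{eq:main}) as a first-order system in $t=-\log r$, and show that for a flat solution this rate is at least $c/\si(r)$. The first term in (\ref{def:sigma}) comes from the gaps in the spectrum of the sphere, and the second from the convexity of a weight. In Section 2 we show that the rate is at most a constant times the exponential in (\ref{eq:crit}). The usual frequency computation gives this with $\eta$ in place of $\eta/2$. We gain the factor $1/2$ because (\ref{eq:eta}) only acts on the tangential half of the energy. Sections 3 and 4 contain the proofs of Theorem \ref{th:1} and the corollaries.

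Theorem \ref{th:2} is proved in Section 5. We let the conductivity oscillate along the Hopf circles, and in opposite phase across them. The solution alternates between spherical harmonics that vary along the circles and spherical harmonics that are constant on them, always using the type whose decay is being accelerated.

Several of our tools come from earlier work. Convex weights and weights that avoid the spectrum of the sphere are used in \cite{H} and \cite{KT}. The frequency function is Almgren's, in the form given in \cite{GL}. Maz'ya and McOwen \cite{MM} reduce the first spherical moments of a solution to a first-order system, taking the flux as an unknown so that $A$ is never differentiated, and control the coupling by a square-Dini integral. We use this reduction for the harmonics of all degrees. Passing from one separated solution to the next and absorbing the cutoff errors into the coefficients is the method of \cite{P} and \cite{Mi}. The effect on the spectrum of rescaling the Hopf circles is classical (cf.\ \cite{BB}). Varying the cross-section of a cone has also been used, in \cite{OA}, to alter the growth of harmonic functions at infinity.

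Throughout, $m=n-2$ and $r=e^{-t}$. From now on a prime denotes $d/dt$ unless stated otherwise, and we regard $\om,\eta,\e,\si$ as nonincreasing functions of $t$. The symbols $\nabla_S$, $\dv_S$, $\Delta_S$ refer to $S^{n-1}$. If a vector field $V$ is written as $rV=-v\,\theta+V_S$ with $V_S\perp\theta$, then
\begin{equation}\label{eq:div}
r^2\dv V=v_t-mv+\dv_SV_S.
\end{equation}
The letters $c$ and $C$ stand for positive constants that may vary from line to line.

\section{Weighted Estimates on the Cylinder}

The result of this section uses no derivatives of $A$.

\begin{proposition}\label{pr:1}
Suppose that (\ref{eq:om}) holds and that $u$ is a flat solution of (\ref{eq:main}). There is $c=c(n)>0$ such that, for all large $T$,
\begin{equation}\label{eq:decay}
\int_{|x|<e^{-T-2}}|\nabla u|^2\,dx\leq e^{-c/\si(T)}\int_{|x|<e^{-T}}|\nabla u|^2\,dx.
\end{equation}
\end{proposition}

\noindent{\bf Proof.}
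Let
\[
E(t)=\int_{S^{n-1}}\left(u_t^2+|\nabla_Su|^2\right)d\theta,
\quad\hbox{so that}\quad
\int_{|x|<e^{-T}}|\nabla u|^2\,dx=\int_T^\infty e^{-mt}E\,dt.
\]
By flatness and Caccioppoli's inequality, $e^{Mt}E$ is integrable at infinity for every $M$. Write $r(I-A)\nabla u=-f\theta+F$ with $F\perp\theta$. Then $\int_{S^{n-1}}(f^2+|F|^2)\,d\theta\leq\om^2E$, and by (\ref{eq:div}) the equation becomes
\[
(u_t-f)_t-m(u_t-f)+\dv_S(\nabla_Su-F)=0.
\]

Let $Y$ run through a real orthonormal basis of spherical harmonics. If $Y$ has degree $k$, put $\lambda=\sqrt{k(k+m)}$, and let $v$, $p$, $f_Y$ be the coefficients of $Y$ in $u$, $u_t-f$, $f$, respectively. For $k=0$ we find $p'=mp$, so $p=0$ by the decay of $E$. For $k\geq1$ put $F_Y=\lambda^{-1}\int F\cdot\nabla_SY\,d\theta$. Then
\[
v'=p+f_Y,\qquad p'=mp+\lambda^2v-\lambda F_Y.
\]
The variables $\phi=(k+m)v-p$ and $\psi=kv+p$ diagonalize this system:
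\begin{equation}\label{eq:system}
\phi'+k\phi=k\,g_1,\qquad \psi'-(k+m)\psi=k\,g_2,
\end{equation}
where $kg_1=(k+m)f_Y+\lambda F_Y$ and $kg_2=kf_Y-\lambda F_Y$. The fields $\lambda^{-1}\nabla_SY$ are orthonormal. Hence, summing over all $Y$ of positive degree, we have for almost every $t$ with $\om(t)\leq1/2$
\begin{equation}\label{eq:parseval}
\sum(g_1^2+g_2^2)\leq C\om^2E,\qquad cE\leq\sum(\phi^2+\psi^2)\leq CE,
\end{equation}
with constants depending only on $n$.

Let $t_0$ be a point where (\ref{eq:parseval}) holds. Let $h$ be a convex $C^{1,1}$ function on $[t_0,\infty)$ with $h(t_0)=0$ and $\tau\leq h'\leq2\tau$, where $\tau\geq1$. The function $\Phi=e^h\phi$ belongs to $H^1(t_0,\infty)$ and satisfies $\Phi'+(k-h')\Phi=ke^hg_1$. We square this equation and integrate the cross term by parts to get
\[
\int_{t_0}^\infty\left[(k-h')^2+h''\right]e^{2h}\phi^2\,dt\leq k^2\int_{t_0}^\infty e^{2h}g_1^2\,dt+k\,\phi(t_0)^2.
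\]
In the same computation for $e^h\psi$, the cross term contributes
$(k+m+h'(t_0))\psi(t_0)^2+\int h''e^{2h}\psi^2\,dt\geq0$, so
\[
\int_{t_0}^\infty e^{2h}\psi^2\,dt\leq\int_{t_0}^\infty e^{2h}g_2^2\,dt.
\]
Define
\[
w(t)=\inf_{k=1,2,\dots}\frac{(k-h'(t))^2+h''(t)}{k^2}\leq1.
\]
Summing over $Y$ and using (\ref{eq:parseval}), we obtain
\[
\int_{t_0}^\infty w\,e^{2h}E\,dt\leq C_1\int_{t_0}^\infty\om^2e^{2h}E\,dt+C_1E(t_0),
\]
where $C_1=C_1(n)$. All the integrals are finite, and therefore
\begin{equation}\label{eq:absorb}
w\geq2C_1\om^2\ \hbox{ on }(t_0,\infty)\quad\Longrightarrow\quad\int_{t_0}^\infty w\,e^{2h}E\,dt\leq2C_1E(t_0).
\end{equation}

Now fix a small $c_1=c_1(n)>0$ and take $T$ large. Since $\si(T)\to0$, we can choose $\tau\geq1$ with $\tau-\frac12$ an integer and
\[
\frac{c_1}{2\si(T)}\leq\tau\leq\frac{c_1}{\si(T)}.
\]
For $t_0\geq T$ we select $h$ according to which term gives the minimum in (\ref{def:sigma}).

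If $\si(T)=\om(T)$, we take $h'\equiv\tau$. Then
\[
w\geq\frac1{(2\tau+1)^2}\geq\frac1{9\tau^2}\geq\frac{\om^2}{9c_1^2}.
\]
If $\si(T)=\int_T^\infty\om^2\,dt$, we take
\[
h'(t_0)=\tau,\qquad h''(t)=\frac\tau2\left(\frac{\om^2(t)}{\si(T)}+e^{t_0-t}\right),
\]
so that $\tau\leq h'\leq2\tau$. Treating $k\geq4\tau$ and $k<4\tau$ separately, we find
\[
w\geq\min\left\{\frac14,\ \frac{h''}{16\tau^2}\right\}\geq\min\left\{\frac14,\ \frac{\om^2}{32c_1}+\frac{e^{t_0-t}}{32\tau}\right\}.
\]
In both cases the hypothesis of (\ref{eq:absorb}) holds if $c_1$ is small and $T$ is large, and in both cases $w\geq c\,\tau^{-2}$ on $[t_0,t_0+3]$.

For $T_1\geq T$, choose $t_0\in(T_1,T_1+1)$ where (\ref{eq:parseval}) holds and $E(t_0)\leq\int_{T_1}^{T_1+1}E\,dt$. Since $h\geq\tau$ on $[T_1+2,T_1+3]$, we deduce from (\ref{eq:absorb}) that
\[
\int_{T_1+2}^{T_1+3}E\,dt\leq C\tau^2e^{-2\tau}\int_{T_1}^{T_1+1}E\,dt.
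\]
We multiply by $e^{-mT_1}$ and sum over $T_1=T,T+1,\dots$. As $C\tau^2e^{-2\tau}\leq e^{-\tau}$ for large $\tau$, this gives (\ref{eq:decay}).
\hfill$\Box$

\section{Growth Properties of the Frequency}

Let $u$ be a solution of (\ref{eq:main}) that does not vanish identically near the origin. We take $t$ so large that $\om\leq1/2$. Since $A$ is locally Lipschitz, $u\in H^2_{loc}(B_R\backslash\{0\})$. Define
\[
H(t)=r^{1-n}\int_{\del B_r}\mu u^2,\qquad
D(t)=r^{2-n}\int_{B_r}A\nabla u\cdot\nabla u=r^{2-n}\int_{\del B_r}u\,A\theta\cdot\nabla u.
\]
If $H(t)=0$, then $u=0$ in $B_r$. So $H>0$, and the {\it frequency} $N=D/H$ is well defined.

\begin{proposition}\label{pr:2}
There is $c_0=c_0(n)$ such that, if (\ref{eq:om}) and (\ref{eq:hyp}) hold and $\e\to0$, then for almost every large $t$
\begin{equation}\label{eq:freq}
N'\leq\left(\frac\eta2+c_0\,\e\right)\left(N+\frac m2\right).
\end{equation}
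Without the assumption $\e\to0$, the same holds with $\eta$ in place of $\eta/2$.
\end{proposition}

\noindent{\bf Proof.}
In this proof all constants depend only on $n$. Let $b=Ax-x$. By (\ref{eq:eps}) and the monotonicity of $\e$, we have $|b|\leq\e r$. Since $\mu=1+b\cdot x/r^2$ and $X=(x+b)/\mu$, it follows that
\begin{equation}\label{eq:X}
|\mu-1|+r^{-1}|X-x|+|\nabla X-I|\leq c\,\e.
\end{equation}
Differentiating $b$ along $X$ gives
$((X\cdot\nabla)A)x=(X\cdot\nabla)b-b-(A-I)(X-x)$. Hence
\begin{equation}\label{eq:XA}
|((X\cdot\nabla)A)\theta|\leq c\,\e.
\end{equation}

Decompose $\nabla u=\mu^{-1}(A\theta\cdot\nabla u)\,\theta+\zeta$, so that $A\theta\cdot\zeta=0$. The normal and tangential energies are
\[
P(t)=r^{3-n}\int_{\del B_r}\frac{(A\theta\cdot\nabla u)^2}{\mu},\qquad
Q(t)=r^{3-n}\int_{\del B_r}A\zeta\cdot\zeta.
\]
Then $P+Q=r^{3-n}\int_{\del B_r}A\nabla u\cdot\nabla u$, and $D^2\leq HP$ by the Cauchy--Schwarz inequality. Put $G=Q-P-mD$. By direct differentiation,
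\begin{equation}\label{eq:D}
D'=mD-P-Q=-2P-G.
\end{equation}
The divergence theorem for $u^2Ax$ on annuli, together with $\dv(Ax)=n\mu+O(\e)$, gives
\begin{equation}\label{eq:H}
|H'+2D|\leq c\,\e H.
\end{equation}
Consequently
\begin{equation}\label{eq:N}
N'\leq2\,\frac{D^2-HP}{H^2}-\frac GH+c\,\e N\leq-\frac GH+c\,\e N,
\end{equation}
and we need a lower bound for $G$.

Consider the Rellich field $V=(A\nabla u\cdot\nabla u)X-2(X\cdot\nabla u)A\nabla u$. Its flux through $\del B_r$ is $e^{-mt}(Q-P)$. By (\ref{eq:main}) and (\ref{eq:X}),
\[
\dv V=m\,A\nabla u\cdot\nabla u+((X\cdot\nabla)A)\nabla u\cdot\nabla u+O(\e)|\nabla u|^2.
\]
By (\ref{eq:eta}) and (\ref{eq:XA}), the middle term is at least $-\eta\,A\zeta\cdot\zeta-c\,\e|\nabla u|^2$. The divergence theorem on annuli therefore yields
\[
(Q-P)'\leq m(Q-P)-m(P+Q)+\eta Q+c\,\e(P+Q).
\]
In view of (\ref{eq:D}), this is the same as
\begin{equation}\label{eq:G}
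G'\leq mG+\eta Q+c\,\e(P+Q).
\end{equation}

Let us fix one constant $c$ for which (\ref{eq:H}), (\ref{eq:N}) and (\ref{eq:G}) all hold. Suppose first that $\e\to0$, and take $t$ so large that $c\,\e\leq m$. We introduce
\[
\nu=\frac\eta2+c\,\e,\qquad W=G+\nu D+\frac m2\,\nu H.
\]
Note that $\nu'\leq0$ and that
\[
\eta Q+c\,\e(P+Q)=2\nu P+(\eta+c\,\e)(G+mD).
\]
When we compute $W'$ from (\ref{eq:D}), (\ref{eq:H}) and (\ref{eq:G}), the terms containing $P$ cancel, and we are left with
\[
W'\leq\left(m+\frac\eta2\right)G+\frac{m\eta}2D+\frac m2\,c\,\e\,\nu H\leq\left(m+\frac\eta2\right)W.
\]
If $W(t_1)<0$ for some large $t_1$, it follows that $W(t)\leq W(t_1)e^{m(t-t_1)}$ for all $t\geq t_1$. This is impossible: we have $W\geq-P-mD$, while $e^{-mt}D\to0$ and $e^{-mt}P$ is integrable, because $\nabla u\in L^2$ near the origin. Thus $W\geq0$, which means that $-G/H\leq\nu(N+m/2)$. Inserting this into (\ref{eq:N}) gives (\ref{eq:freq}) with $c_0=2c$.

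For general $\e$ we take instead $W=G+(\eta+c\,\e)D$. Then (\ref{eq:D}) and (\ref{eq:G}) give $W'\leq mW$. As before $W\geq0$, and (\ref{eq:N}) yields $N'\leq(\eta+2c\,\e)N$.
\hfill$\Box$

\section{Proof of Theorem 1}

Suppose that $u\not\equiv0$ is a flat solution. In a connected open set where $A$ is locally Lipschitz, a solution that vanishes on an open subset vanishes identically (\cite{AKS}, \cite{GL}). Applying this in $B_R\backslash\{0\}$, we see that $u$ does not vanish identically near the origin. So both propositions apply.

Let $T$ be large, and let $q=e^{-c/\si(T)}$ be the factor in (\ref{eq:decay}). Since $\si$ is nonincreasing in $t$, we may iterate (\ref{eq:decay}) to obtain
\[
D(t)\leq C\,q^j\,e^{m(t-T)}D(T)\quad\hbox{for }t\geq T+2j,\ j=1,2,\dots.
\]
By (\ref{eq:H}) there is a constant $K$ with $H'\geq-2D-KH$. Flatness implies $\liminf_{t\to\infty}e^{Kt}H(t)=0$. As $q\to0$ when $T\to\infty$, we conclude that for large $T$
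\[
H(T+2)\leq2\int_{T+2}^\infty e^{K(t-T)}D(t)\,dt\leq C\,q\,D(T)\leq C\,q\,N_*\,H(T),
\]
where $N_*$ is the maximum of $N$ on $[T,T+2]$ and $C$ is independent of $T$.

On the other hand, $H'/H\geq-2N-K$ gives $H(T+2)\geq e^{-4N_*-2K}H(T)$. Comparing the two estimates, we get $1/q\leq Ce^{5N_*}$, and so
\[
\frac1{\si(T)}\leq C(N_*+1).
\]
Now we integrate (\ref{eq:freq}) from a fixed large $T_0$. Since $\eta$ and $\e$ are bounded,
\[
N_*+1\leq C\exp\left(\int_{T_0}^T\Bigl(\frac\eta2+c_0\,\e\Bigr)dt\right).
\]
The last two inequalities hold for all large $T$, which contradicts (\ref{eq:crit}). The final assertion of the theorem follows in the same way from the second part of Proposition \ref{pr:2}.
\hfill$\Box$

\section{Proof of Corollaries}

Under (\ref{eq:epsDini}) we have $\e\to0$, and $\e$ may be omitted from (\ref{eq:crit}). The pairs in Corollaries \ref{cor:1} and \ref{cor:2} satisfy (\ref{eq:reg}).

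In Corollary \ref{cor:1}, $\om=Ct^{-\alpha}$ and $\eta=\kappa/t$. Both $\si$ and $\min\{\om,\om^2/\eta\}$ are comparable to $t^{-\max\{\alpha,2\alpha-1\}}$, and $\exp\int\eta\,dt$ is a multiple of $t^\kappa$. So (\ref{eq:crit}) holds if $\kappa/2<\max\{\alpha,2\alpha-1\}$. Under the reverse strict inequality, (\ref{eq:anticrit}) holds for $\beta$ close to $1/2$.

In Corollary \ref{cor:2}, both $\si$ and $\min\{\om,\om^2/\eta\}$ are comparable to $e^{-2\gamma t}$, and $\exp\int\eta\,dt$ is a multiple of $e^{\kappa t}$. The same argument applies, with $\kappa/2$ compared to $2\gamma$.

For Corollary \ref{cor:3}, choose $\alpha>1$ and $\kappa_1$ with $2(2\alpha-1)<\kappa_1<\kappa$. Theorem \ref{th:2}, applied with $\om=t^{-\alpha}$ and $\eta=\kappa_1/t$, gives a matrix with $|x|\,|\nabla A|\leq\kappa_1/t+Ct^{-\alpha}$. This is at most $\kappa/t$ near the origin.

In Corollary \ref{cor:4} we may assume $\kappa>0$. Then (\ref{eq:hyp}) holds near the origin with $\eta=\e=2\kappa$, and $\si=O(e^{-2\gamma t})$. The last part of Theorem \ref{th:1} applies when $\gamma>(1+c_0)\kappa$.
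\hfill$\Box$

\section{Examples of Pli\'s--Miller Type}

In this section we prove Theorem \ref{th:2}. We identify $\RR^n$ with $\CC^{n/2}$, write $J$ for multiplication by $i$, and let $Z=Jx\cdot\nabla$ be the Hopf field. For a function $a=a(t)$, set
\[
A_0(x)=I+a\,\bigl(2\,J\theta\otimes J\theta+\theta\otimes\theta-I\bigr).
\]
Then
\begin{equation}\label{eq:A0}
A_0x=x,\quad |A_0-I|=|a|,\quad |r\del_rA_0|=|a'|,\quad r|\nabla A_0|\leq|a'|+C|a|.
\end{equation}
Since $Z$ is tangent to the spheres and divergence free, (\ref{eq:div}) gives
\begin{equation}\label{eq:L0}
r^2\dv(A_0\nabla u)=u_{tt}-mu_t+(1-a)\Delta_Su+2aZ^2u.
\end{equation}
We shall separate variables using harmonics whose value and gradient are never both very small. The following lemma is proved in the Appendix.

\begin{lemma}\label{le:1}
Let $n\geq4$ be even. For every even $l\geq2$ there are real spherical harmonics $U^+$ and $U^-$ of degree $l$, with $\max|U^\pm|=1$, such that
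\[
Z^2U^+=-l^2U^+,\qquad ZU^-=0,\qquad |U^\pm|+|\nabla_SU^\pm|\geq l^{-C}\ \hbox{ on }S^{n-1},
\]
where $C=C(n)$.
\end{lemma}

\noindent
By Bernstein's inequality, the derivatives of $U^\pm$ of order $k$ are $O(l^k)$.

\medskip
\noindent{\bf Proof of Theorem 2.}
The hypotheses persist, with a slightly larger $\beta$, when $\eta$ is multiplied by a constant slightly less than $1$. So it is enough to obtain the stated bounds with $(1+o(1))\eta$ in place of $\eta$, and then shrink the ball.

We use the new variable
\[
s=\int_r^R\eta\,\frac{d\rho}{\rho},\qquad \frac{ds}{dt}=\eta.
\]
By (\ref{eq:reg}), $\log\om$ and $\log\eta$ are Lipschitz functions of $s$. In particular $s\to\infty$ as $t\to\infty$, since $\om\to0$, and
\begin{equation}\label{eq:lower}
\min\{\om,\eta\}\geq c\,e^{-Cs}.
\end{equation}
Starting from a large $s_0$, define $s_{j+1}=s_j+\om_j$, where $\om_j$, $\eta_j$, $t_j$ are the values of $\om$, $\eta$, $t$ at $s=s_j$. Then $s_j\to\infty$ and $\om_j\to0$. On $[s_{j-1},s_{j+2}]$ we have $\om=(1+o(1))\om_j$ and $\eta=(1+o(1))\eta_j$. Below, $j$ is always large and the constants do not depend on $j$.

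Fix $\de>0$ with $\beta<\frac12-\de$, and let $l_j$ be an even integer nearest to $\exp((\frac12-\de)s_j)$. By (\ref{eq:anticrit}),
\begin{equation}\label{eq:big}
l_j\om_j\geq l_j^{\,c},\qquad \frac{l_j\om_j^2}{\eta_j}\geq l_j^{\,c}.
\end{equation}
The first inequality makes the rounding error negligible, so
\begin{equation}\label{eq:lj}
l_{j+1}=l_j\left(1+(\tfrac12-\de)\om_j+o(\om_j)\right).
\end{equation}

Consider the piecewise linear function of $s$ that equals $(-1)^{j+1}\om_j/2$ at $s_j$. Its slopes are $\pm(1+o(1))$. We let $a$ be a smooth function obtained by rounding its corners, with an error $o(\om_j)$ near $s_j$ and without increasing the slope bound. Then
\begin{equation}\label{eq:a}
|a|\leq(\tfrac12+o(1))\,\om,\qquad |a'|\leq(1+o(1))\,\eta.
\end{equation}
On the disjoint windows
\[
K_j=\{\,|s-s_{j+1}|\leq\de\om_j/2\,\}
\]
we have
\begin{equation}\label{eq:awindow}
(-1)^ja=\tfrac12\om_j-|s-s_{j+1}|+o(\om_j).
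\end{equation}

Next we construct the separated solutions. Let $U_j$ be the harmonic of degree $l_j$ from Lemma \ref{le:1}, of type $U^+$ if $j$ is even and $U^-$ if $j$ is odd. Put $\lambda_j^2=l_j(l_j+m)$. By (\ref{eq:L0}), the function $f_j(t)U_j(\theta)$ solves the equation with matrix $A_0$ if
\[
f_j''-mf_j'=\Lambda_jf_j,\qquad \Lambda_j=(1-a)\lambda_j^2+(1+(-1)^j)\,a\,l_j^2.
\]
We work on $[t_{j-1},t_{j+2}]$ and look for $f_j>0$. With $N_j=-f_j'/f_j$, the equation becomes
\[
N_j'=(N_j-\nu_j)(N_j+\nu_j+m),
\]
where $\nu_j$ is the positive root of $\nu^2+m\nu=\Lambda_j$. We have
\[
\nu_j=l_j\left(1+(-1)^j\frac a2+O(\om_j^2)\right)+O(1),\qquad |\nu_j'|\leq Cl_j.
\]
Solve for $N_j$ backwards from $N_j(t_{j+2})=\nu_j(t_{j+2})$. The difference $y=N_j-\nu_j$ satisfies $y'=y(2\nu_j+m+y)-\nu_j'$. For a large constant $C$, the right side is positive at $y=C$ and negative at $y=-C$. Hence the solution exists on the whole interval and $|y|\leq C$. By (\ref{eq:big}),
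\begin{equation}\label{eq:Nj}
N_j=l_j\left(1+(-1)^j\frac a2+o(\om_j)\right).
\end{equation}
We normalize the functions $f_j$ successively by $f_{j+1}(t_{j+1})=f_j(t_{j+1})$.

From (\ref{eq:lj}), (\ref{eq:awindow}) and (\ref{eq:Nj}), we find that on $K_j$
\[
\left(\log\frac{f_{j+1}}{f_j}\right)'=N_j-N_{j+1}=l_j\bigl(\de\om_j-|s-s_{j+1}|+o(\om_j)\bigr)\geq\frac\de3\,l_j\om_j.
\]
So $f_{j+1}$ overtakes $f_j$ at $t_{j+1}$, although it has the higher degree. Where $\de\om_j/4\leq|s-s_{j+1}|\leq\de\om_j/2$, we have $|t-t_{j+1}|\geq\de\om_j/(5\eta_j)$. The second inequality in (\ref{eq:big}) shows that there
\begin{equation}\label{eq:ratio}
\min\{f_j,f_{j+1}\}\leq\exp(-l_j^{\,c})\max\{f_j,f_{j+1}\}.
\end{equation}

Choose a smooth function $0\leq\chi_j(t)\leq1$ that equals $1$ for $s_j-\de\om_{j-1}/4\leq s\leq s_{j+1}+\de\om_j/4$ and vanishes unless $s_j-\de\om_{j-1}/2<s<s_{j+1}+\de\om_j/2$. We can arrange that its derivatives of order $k\leq3$ are $O((\eta_j/\om_j)^k)=O(l_j^k)$. Near the origin we define
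\[
u=\sum_j\chi_j(t)f_j(t)U_j(\theta).
\]
This function is smooth for $x\neq0$, and it does not vanish identically in any ball about the origin. Let $f$ be the continuous function that equals $f_j$ on $[t_j,t_{j+1}]$. On that interval $|u|+r|\nabla u|\leq Cl_jf$, and $l_j\leq Ce^{Ct}$ because $\eta$ is bounded. Since $-f'/f\to\infty$ by (\ref{eq:Nj}), both $u$ and $\nabla u$ are $O(r^M)$ for every $M$. In particular $u$ is flat.

It remains to correct the equation. By (\ref{eq:L0}),
\[
r^2\dv(A_0\nabla u)=\sum_jR_jU_j,\qquad R_j=\chi_j''f_j+2\chi_j'f_j'-m\chi_j'f_j.
\]
By (\ref{eq:div}), this says that $\dv(A_0\nabla u+V)=0$, where
\[
rV=\sum_j\lambda_j^{-2}R_j\nabla_SU_j.
\]
On the support of $\chi_j'$ we have $u=f_iU_i+\chi_jf_jU_j$ with $i=j-1$ or $i=j+1$, and $f_j\leq\exp(-l_j^{\,c})f_i$ by (\ref{eq:ratio}). Lemma \ref{le:1} therefore gives on this set
\[
r|\nabla u|\geq l_j^{-C}f_i,\qquad r^2|\nabla^2u|\leq l_j^{C}f_i,\qquad r|V|+r^2|\nabla V|\leq l_j^C\exp(-l_j^{\,c})f_i.
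\]
On these sets we define
\[
\Gamma=\frac{V\otimes\nabla u+\nabla u\otimes V}{|\nabla u|^2}-\frac{(V\cdot\nabla u)\,\nabla u\otimes\nabla u}{|\nabla u|^4},
\]
and we put $\Gamma=0$ elsewhere. The matrix $\Gamma$ is symmetric, it is smooth for $x\neq0$, and $\Gamma\nabla u=V$. Hence $A=A_0+\Gamma$ satisfies $\dv(A\nabla u)=0$ away from the origin. The equation also holds weakly across the origin, since $A\nabla u$ is bounded.

Finally, by (\ref{eq:lower}) and the definition of $l_j$,
\[
|\Gamma|+r|\nabla\Gamma|\leq l_j^C\exp(-l_j^{\,c})\leq Ce^{-s}\min\{\om,\eta\}.
\]
As $Ax-x=\Gamma x$, condition (\ref{eq:eps}) holds with $\e=C\eta e^{-s}$. This function is monotone, and $\int^\infty\e\,dt=C\int^\infty e^{-s}ds<\infty$, which is (\ref{eq:epsDini}). From (\ref{eq:A0}) and (\ref{eq:a}) we obtain (\ref{eq:om}), together with
\[
|r\del_rA|\leq(1+o(1))\,\eta,\qquad r|\nabla A|\leq(1+o(1))\,\eta+C\om.
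\]
In particular $r|\nabla A|$ is bounded, so (\ref{eq:X}) gives $(X\cdot\nabla)A=r\del_rA+O(\e)$. Since $A\to I$ at the origin, it follows that $\pm(X\cdot\nabla)A\leq(1+o(1))\,\eta A$.
\hfill$\Box$

\section{Appendix}

Here we prove Lemma \ref{le:1}. It suffices to find harmonics of the two types for which $\min(|U|+|\nabla_SU|)\geq l^{-C}\max|U|>0$.

We take $U^+$ to be the real part of a homogeneous holomorphic polynomial $F$ of degree $l$ on $\CC^{n/2}$. Then $U^+$ is harmonic and $Z^2U^+=-l^2U^+$. On the unit sphere,
\[
l^2(U^+)^2+|\nabla_SU^+|^2=|\del F|^2,
\]
where $\del F$ is the complex gradient. We choose $F$ at random from the Kostlan ensemble,
\[
F(z)=\sum_{|\alpha|=l}g_\alpha\sqrt{l!/\alpha!}\ z^\alpha,
\]
where the $g_\alpha$ are independent standard complex Gaussians. The covariance of $F$ is $\langle z,z'\rangle^l$, so its law is unitarily invariant. At $z=(1,0,\dots,0)$ the $n/2$ components of $\del F$ are independent complex Gaussians of variance at least $1$. Hence, at every point of the sphere,
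\[
\operatorname{Prob}\{|\del F(z)|\leq2\rho\}\leq(2\rho)^n.
\]

With probability at least $1/2$ we have $\sum|g_\alpha|^2\leq2(l+1)^{n/2}$. In that event the Cauchy--Schwarz inequality gives $|F|\leq Cl^{n/4}$ on the sphere, and by Bernstein's inequality $\del F$ is Lipschitz there with constant $L=Cl^{2+n/4}$. Take a $(\rho/L)$-net of the sphere with at most $C(L/\rho)^{n-1}$ points. The probability that $|\del F|\leq2\rho$ at some point of the net is at most $C\rho L^{n-1}$, which is less than $1/2$ if $\rho=cL^{1-n}$ with $c$ small. So there is an $F$ with $|F|\leq Cl^{n/4}$ and $|\del F|\geq\rho$ on the whole sphere. This gives $U^+$.

For $U^-$, write $|z_1|=\cos\vartheta$ on the sphere, with $0\leq\vartheta\leq\pi/2$. We take $U^-=y(\vartheta)$, where $y$ is the Jacobi polynomial $P_{l/2}^{(n/2-2,\,0)}$ evaluated at $\cos2\vartheta$. Clearly $ZU^-=0$. With primes now denoting $d/d\vartheta$, we have
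\[
(wy')'+\lambda^2wy=0,\qquad w=\cos\vartheta\,\sin^{n-3}\vartheta,\qquad\lambda^2=l(l+m),
\]
which says that $U^-$ is a spherical harmonic of degree $l$.

Let ${\mathcal E}=(y')^2+\lambda^2y^2$, and let $d$ be the distance from $\vartheta$ to the nearer endpoint. On each of the two intervals where $d\leq c/\lambda$, the weight $w$ is monotone and vanishes at the endpoint. Integrating the equation gives $|y'|\leq\lambda^2d\max|y|$ there, the maximum being taken over that interval. If $c$ is small, it follows that ${\mathcal E}$ is comparable on that interval to its value at the endpoint. Where $d\geq c/\lambda$, we have
\[
|{\mathcal E}'|=2\,|w'/w|\,(y')^2\leq C{\mathcal E}/d,
\]
so $\log{\mathcal E}$ varies by at most $C\log\lambda$. Therefore $\min{\mathcal E}\geq\lambda^{-C}\max{\mathcal E}$, which gives the required bound for $U^-$.
\hfill$\Box$

\end{document}
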